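# Θ(t² + t log n) random bits are necessary and sufficient for t-private XOR

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine, up to an absolute constant factor, how many random bits $n$ parties need to compute the XOR of their input bits with perfect privacy against $t$ colluders. For all $2\le t\le n-2$ the answer is $\Theta(t^2+t\log n)$. The previous bounds were $O(t^2\log(n/t))$ and $\Omega(t^2+\log n)$, so neither was tight. Our lower bound holds for every Boolean function that depends on all its inputs, even with any number of helper parties. We match it for all functions with linear-size circuits when $t\le(1/2-\delta)n$, and for all functions with polynomial-size circuits when helpers are allowed. For fixed $t\ge2$, we show that randomness complexity with helpers equals the logarithm of circuit size, up to a constant factor.

## 1. Introduction

### 1.1 The model

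There are $N\ge n$ parties $P_1,\dots,P_N$, with a private channel between each pair. For $i\le n$, party $P_i$ holds a bit $x_i$. The other parties are *helpers* and have no input.

A protocol has finitely many synchronous rounds. In each round, every party may toss private fair coins and send a possibly empty message to each other party. In the last round a designated party announces $f(x)$ to everyone, without error. Adding this announcement to a protocol that computes $f$ costs no coins and preserves privacy.

A party's *view* consists of its input, its coins and the messages it receives. A protocol is **$t$-private** if, for every set $T$ of at most $t$ parties, the joint view of $T$ has the same distribution on any two inputs $x,x'$ with $x_T=x'_T$ and $f(x)=f(x')$.

Let $R_t(f;N)$ be the least $r$ such that some $t$-private $N$-party protocol for $f$ tosses at most $r$ coins in total in every execution. Put
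$$R_t(f)=R_t(f;n),\qquad R_t^*(f)=\min_N R_t(f;N).$$

A function $f:\{0,1\}^n\to\{0,1\}$ is *nondegenerate* if it depends on all $n$ variables. We write $\mathrm{size}(f)$ for the least number of nodes, inputs included, in a fan-in-two NAND circuit for $f$. Logarithms are binary.

### 1.2 Previous results

The best bounds for XOR that I know of are the following.

- Kushilevitz and Mansour [KM] proved the upper bound $O(t^2\log(n/t))$, read as $O(t^2)$ when $t=\Omega(n)$, and the lower bound $\Omega(t)$.
- Blundo, De Santis, Persiano and Vaccaro [BDPV] found the exact value $\binom{n-1}{2}$ for $t=n-2$.
- Gál and Rosén [GR] proved $\Omega(\log n)$ for $t\ge2$. They obtained $\Omega(t\log(n/t))$ only for a restricted class of protocols.
- Goyal, Ishai and Song [GIS] proved $\Omega(t^2)$, leaving a logarithmic gap.

The paper [GIS] also extends its results to symmetric functions, with a polylogarithmic gap, and proves $R_t^*(f)=O(t^2\log\mathrm{size}(f))$. Without helpers and with an honest majority, Canetti, Kushilevitz, Ostrovsky and Rosén [CKOR] use $\mathrm{poly}(t)\cdot(\log n+\mathrm{size}(f)/n)$ bits.

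Two neighbouring problems were settled recently. Dittmer and Ostrovsky [DO] showed that $R_1^*(f)\le2$ for every $f$. Sun [S] showed that the amortized randomness rate for summing long inputs is $t(n-1)/(n-t)$. This rate is $O(t)$ when $t\le n/2$, so it does not determine the cost of a single computation.

### 1.3 New results

**Theorem 1.** For every nondegenerate $f$ and $2\le t\le n-2$,
$$R_t^*(f)\ \ge\ \max\left\{\frac{t(t+1)}2,\ \Big\lfloor \frac t2\Big\rfloor\log\frac n{2t}\right\}.$$

Since $\log(2t)\le t$, this bound is $\Omega(t^2+t\log n)$.

**Theorem 2.** For $2\le t\le n-2$, we have $R_t(\mathrm{XOR}_n)\le 2t(t+\log n+3)$. Hence
$$R_t(\mathrm{XOR}_n)=\Theta(t^2+t\log n).$$

**Theorem 3.** Let $t\ge2$ and $N\ge\max\{n,2t+1\}$. Put $\varepsilon=\min\{1,N/t-2\}$ and $\kappa=\min\{1/\varepsilon,\log t\}$. Then, with an absolute implied constant,
$$R_t(f;N)=O\!\left(\kappa\,t^2\Big(1+\frac{\mathrm{size}(f)}N\Big)+t\log N\right).$$

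Taking $N=n$, or $N=\max\{\mathrm{size}(f),3t\}$, gives two more tight bounds.

**Corollary.** Let $f$ be nondegenerate and $2\le t\le n-2$.

1. If $\mathrm{size}(f)=O(n)$ and $t\le(1/2-\delta)n$ for a fixed $\delta>0$, then $R_t(f)=\Theta(t^2+t\log n)$. This covers AND, majority and every other nonconstant symmetric function.
2. Always $R_t^*(f)=O(t^2+t\log\mathrm{size}(f))$. If $\mathrm{size}(f)=n^{O(1)}$, then $R_t^*(f)=\Theta(t^2+t\log n)$.

The dependence on circuit size is necessary for every function, in contrast with the case $t=1$.

**Theorem 4.** For nondegenerate $f$ with $n\ge4$, we have $R_2^*(f)\ge\frac16\log\mathrm{size}(f)-O(1)$. Hence $R_t^*(f)=\Theta(\log\mathrm{size}(f))$ for each fixed $t\ge2$.

### 1.4 Method

A related work is Cai and Hayashi's study [CH] of secure network codes whose intermediate nodes have no randomness. Their source generates the randomness that later nodes need and delivers it using wiretap-II codes [OW]. Their converse uses Han's inequality to compare small sets of tapped edges with the whole.

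In a private protocol with few coins, almost all parties are such coinless nodes. Our upper bounds resemble their construction, and we borrow Han's inequality for one counting step (Lemma 8).

For the upper bounds, a few sources supply all other parties through a wiretap-II code. In [KM], each source's randomness is good enough by itself against every coalition, which costs about $t\log(n/t)$ bits per source. We allow an honest source to fail against some coalitions. We require only that $\Omega(t)$ honest sources never fail together, which costs $O(t+\log n)$ bits per source.

For the lower bound, we treat the transcript as a code that is secure against tapping any $t$ channels. This forces the low-degree polynomials on transcripts to span a space of dimension at most $2^r$. Han's inequality shows that this dimension is large.

## 2. Proof of Theorem 1

Fix a $t$-private protocol for a nondegenerate $f$ that tosses at most $r$ coins. On a fixed input, each execution has probability at least $2^{-r}$. So there are at most $2^r$ executions per input.

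Let $\pi_{ij}$ be the sequence of messages, with their rounds and directions, on channel $\{i,j\}$. The *transcript* is the tuple of all $\pi_{ij}$. Let $c_i=(\pi_{ij})_{j\ne i}$ and $c_S=(c_i)_{i\in S}$. Note that $c_i$ is a function of the view of $P_i$.

### 2.1 The transcript determines the input

For XOR the next lemma is known [CK, BDPV, GIS]. Using privacy, it extends to every nondegenerate function.

**Lemma 5.** For $i\le n$, no value of $c_i$ occurs both in an execution with $x_i=0$ and in one with $x_i=1$.

*Proof.* Suppose a value $c$ occurs on inputs $z,z'$ with $z_i\ne z'_i$. Since $c$ contains the announced output, $f(z)=f(z')=:y$.

As $f$ is Boolean and depends on its $i$th variable, there is an $x$ with $f(x)=y$ and $f(x\oplus e_i)\ne y$. Without loss of generality $x_i=z_i$. By privacy against $P_i$, the value $c$ also occurs in some execution on $x$.

In that execution, replace the input and coins of $P_i$ by those from the execution on $z'$ that produced $c$. By induction on rounds, no message changes. We obtain an execution on $x\oplus e_i$ with output $y$, a contradiction. ∎

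### 2.2 The bound $t(t+1)/2$

This part adapts the argument of [GIS] to arbitrary $f$. It uses a classical fact about null designs (compare [FP]).

**Lemma 6.** Let $\nu$ be a nonzero real function on a finite product set. Suppose all its marginals on at most $k$ coordinates vanish, including its total sum. Then $\nu$ is positive at $2^k$ or more points and negative at $2^k$ or more points.

*Proof.* The case $k=0$ is clear. For $k\ge1$, the support contains two points, which differ in some coordinate. Fix that coordinate to each of the two values. This gives two nonzero functions with disjoint supports, whose marginals on at most $k-1$ coordinates vanish. Apply induction to both. ∎

Choose $y$ with $|f^{-1}(y)|\ge2^{n-1}$. For $j=0,\dots,t$ we construct a set $S_j$ of $j$ input parties and a subcube $Q_j$ obtained by fixing their inputs. Write $X_j=Q_j\cap f^{-1}(y)$. By privacy, $c_{S_j}$ has the same distribution on all inputs in $X_j$. Let $\Gamma_j$ be its support. We maintain
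$$|X_j|\ge |Q_j|/2,\qquad |\Gamma_{j+1}|\ge2^{t-j}|\Gamma_j|.$$
Start with $S_0=\emptyset$, so $|\Gamma_0|=1$.

Let $j<t$ and $S=S_j$. We claim that some input party $i\notin S$ has the following property.

> (∗) For every set $J$ of at most $t-j$ parties outside $S\cup\{i\}$, there are $x^0,x^1\in X_j$ that agree on $J$ and have $x_i^0=0$, $x^1_i=1$.

If $X_j$ contains both ends of an edge of the cube, let $i$ be the direction of that edge. Otherwise, since $|X_j|\ge|Q_j|/2$, the set $X_j$ contains exactly one end of every edge of $Q_j$. So it is a parity class of $Q_j$. Take any input party $i\notin S$. Since $|S\cup J\cup\{i\}|\le t+1<n$, we can flip $x_i$ together with an input outside this set. This proves the claim.

Let $c'=(\pi_{il})_{l\notin S\cup\{i\}}$. Let $\mu_b$ be the distribution of $(c_S,c')$ on inputs in $X_j$ with $x_i=b$. It is well defined by privacy against $S\cup\{i\}$. For $\gamma\in\Gamma_j$ put
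$$\nu_\gamma=\mu_0(\gamma,\cdot)-\mu_1(\gamma,\cdot).$$

Both terms are nonzero, and their supports are disjoint by Lemma 5. By (∗) and privacy against $S\cup J$, the marginal of $\nu_\gamma$ on any set $J$ of at most $t-j$ coordinates vanishes. By Lemma 6, each of $\mu_0,\mu_1$ therefore has support size at least $2^{t-j}|\Gamma_j|$.

Set $S_{j+1}=S\cup\{i\}$, and fix $x_i$ to a value that keeps the density of $f^{-1}(y)$ at least $1/2$. This completes the step. At the end,
$$2^r\ge|\Gamma_t|\ge2^{t(t+1)/2}.$$

### 2.3 The bound $\lfloor t/2\rfloor\log(n/2t)$

If $n<4t$, this bound follows from the previous one. So assume $n\ge4t$. In particular $n\ge8$ and $n/2\ge t+2$.

Write $x\approx x'$ if, for every set of at most $t$ *channels*, the joint contents of those channels have the same distribution on $x$ and on $x'$. This is an equivalence relation.

**Lemma 7.** There is a set $X$ of pairwise equivalent inputs with $|X|\ge2^{n/2-1}$.

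*Proof.* Fix $v\in\{0,1\}^n$. There is a set $I$ of at least $n/2$ indices on which $f(v\oplus e_i)$ is constant. We show that the inputs $v\oplus e_i$, $i\in I$, are equivalent.

Let $E$ be a set of at most $t$ channels. Suppose $i,j\in I$ and $\{i,j\}\notin E$. Every channel of $E$ has an endpoint outside $\{i,j\}$. Choosing one such endpoint per channel gives a coalition of size at most $t$ that sees all of $E$. By privacy, the contents of $E$ have the same distribution on $v\oplus e_i$ and $v\oplus e_j$. Since $|I|\ge t+2$, the complete graph on $I$ stays connected after deleting any $t$ edges. So this distribution is the same for all $i\in I$.

Now partition the $2^{n-1}$ inputs of odd weight into equivalence classes. Assign each of the $2^{n-1}$ inputs of even weight to a class containing at least $n/2$ of its neighbours. Some class $X$ is assigned at least $|X|$ inputs. Taking exactly $|X|$ of them, together with $X$, gives $2|X|$ vertices that span at least $|X|n/2$ edges of the cube.

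A vertex set $W$ spans $e(W)\le\frac12|W|\log|W|$ edges. Indeed, for $Y$ uniform on $W$,
$$\frac{2e(W)}{|W|}=\sum_iH\big(Y_i\mid (Y_l)_{l\ne i}\big)\le H(Y)=\log|W|.$$
Hence $n/2\le\log(2|X|)$. ∎

We use Han's inequality [H] in this form: if every $k$ of the random variables $Y_1,\dots,Y_j$ have joint entropy at most $\eta$, then $H(Y_1,\dots,Y_j)\le(j/k)\eta$. It gives a short proof of a dimension bound of the kind found in [KS, BHL].

**Lemma 8.** Let $U\subseteq\{0,1\}^M$ be nonempty and let $k\ge1$. Let $\Delta$ be the dimension of the space of functions on $U$ given by real polynomials of degree at most $k$. Then
$$|U|\le\Delta+\exp\big(k\Delta^{1/k}\big).$$

*Proof.* Order the subsets $S\subseteq[M]$ by size, breaking ties by $\sum_{i\in S}2^i$. Call $S$ *standard* if the monomial $z_S=\prod_{i\in S}z_i$, as a function on $U$, is not a linear combination of earlier monomials. There are $|U|$ standard sets, and exactly $\Delta$ of them have size at most $k$.

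Subsets of standard sets are standard. To see this, suppose $z_S$ is a combination of earlier monomials and $a\notin S$. Multiplying by $z_a$ and using $z_a^2=z_a$ expresses $z_{S\cup\{a\}}$ through earlier monomials.

Let $d_j$ be the number of standard sets of size $j$. Suppose $j>k$ and $d_j>0$. Let $(Y_1,\dots,Y_j)$ be a uniformly random ordering of a uniformly random standard $j$-set. Any $k$ of its coordinates list a standard set, so they take at most $k!\Delta\le k^k\Delta$ values. Han's inequality gives
$$j!\,d_j\le(k\Delta^{1/k})^j.$$
Summing the resulting bounds on $d_j$ over $j>k$ proves the lemma. ∎

We now finish the proof. Put $k=\lfloor t/2\rfloor$ and take $X$ from Lemma 7. Encode a transcript by the indicator bits $\mathbf 1[\pi_{ij}=a]$, one for each channel and each of its finitely many possible contents $a$. Let $U_x$ be the set of encoded transcripts on input $x$, and let $U=\bigcup_{x\in X}U_x$. By Lemma 5 this union is disjoint.

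Let $p$ be a polynomial of degree at most $k$. Each monomial of $p^2$ involves at most $t$ channels. So the expectation of $p^2$ is the same on every input in $X$. Consequently, **if $p$ vanishes on one $U_x$, then it vanishes on all of $U$**. This is the squaring argument behind Rao's bound for orthogonal arrays. With $\Delta$ as in Lemma 8, it gives
$$\Delta\le|U_x|\le2^r\qquad\text{for all }x\in X.$$

Thus $|U|\ge|X|\Delta$. Also $|X|\ge2$, and hence $\Delta\ge2$. By Lemma 8,
$$|X|\le(|X|-1)\Delta\le|U|-\Delta\le\exp\big(k\Delta^{1/k}\big).$$
So $k\Delta^{1/k}\ge(n/2-1)\ln2\ge n/4$, and
$$2^r\ge\Delta\ge\Big(\frac n{4k}\Big)^k\ge\Big(\frac n{2t}\Big)^k.$$
This proves Theorem 1. ∎

## 3. Supplying parties that have no coins

Both upper bounds come from a lemma that removes a trusted dealer. Let $\mathbb F$ be a field whose size $q$ is a power of two.

A **dealer protocol with parameters $(k,\ell,L)$** has the following form.

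1. An incorruptible dealer chooses $u=(u_1,\dots,u_k)$ uniformly in $(\mathbb F^M)^k$. The dimension $M$ is arbitrary.
2. Each $P_i$ has a fixed subspace $A_i\subseteq\mathbb F^M$ of dimension at most $\ell$. It receives $\langle a,u_c\rangle$ for every $c\le k$ and every $a$ in a fixed basis of $A_i$.
3. The parties run a deterministic protocol that computes $f(x)$ for every $u$. It is $t$-private, with the dealer's messages included in the views.
4. Each $P_i$ has a fixed subspace $B_i\subseteq(\mathbb F^M)^k$ of dimension at most $L$. The messages it receives in step 3 are a function of the whole input $x$ and the values $\langle b,u\rangle$, $b\in B_i$. This function need not be linear.

**Lemma 9.** Suppose $f$ has an $N$-party dealer protocol with parameters $(k,\ell,L)$. Let $h\ge1$ and $D\le N$. Let $G\in\mathbb F^{k\times D}$ be such that $vG$ has at least $t+h$ nonzero coordinates for every nonzero $v\in\mathbb F^k$. Then
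$$R_t(f;N)\le Ds\log q,\qquad\text{where}\quad s=t\ell+\left\lceil\frac{tL+t\log_qN+1}{h}\right\rceil .$$

*Proof.* **The protocol.** It is specified by public matrices $H_1,\dots,H_D\in\mathbb F^{M\times s}$. For $d\le D$, party $P_d$ chooses a uniform seed $\rho_d\in\mathbb F^s$. It sends each $P_i$ the values $\langle a,H_d\rho_d\rangle$ for $a$ in the basis of $A_i$. Define
$$u_c=\sum_{d=1}^DG_{cd}\,H_d\rho_d .$$
Each party can compute the values that the dealer would have sent it for this $u$. The parties then run step 3. The protocol is correct and uses $Ds\log q$ coins.

**Choosing the matrices.** Fix a nonempty coalition $T$ with $|T|\le t$. Put $A=\sum_{i\in T}A_i$ and $B=\sum_{i\in T}B_i$, and let $A^k=A\times\dots\times A$.

Let $K$ be what $T$ learns before step 3. It consists of the seeds $\rho_d$ with $d\in T$, and the values $\langle a,H_d\rho_d\rangle$ for all $a\in A$ and all $d$. These are linear forms in the seeds.

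For $b=(b_1,\dots,b_k)\in B\setminus A^k$, call $(T,b)$ *bad* if $\langle b,u\rangle$, as a linear form in the seeds, lies in the span of the forms in $K$. We bound the probability of this event when the $H_d$ are independent and uniform.

Write $\beta_d=\sum_cG_{cd}b_c$, so that
$$\langle b,u\rangle=\sum_d\langle H_d^{\top}\beta_d,\rho_d\rangle .$$
If $(T,b)$ is bad, comparing coefficients of $\rho_d$ gives
$$H_d^{\top}\beta_d\in H_d^{\top}A\qquad\text{for every }d\le D\text{ with }d\notin T.\tag{1}$$

Since $b\notin A^k$, there is a linear functional $\lambda$ that vanishes on $A$ and has $v=(\lambda(b_c))_{c\le k}\ne0$. Then $\lambda(\beta_d)=(vG)_d$. So $\beta_d\notin A$ for at least $t+h$ indices $d$, and at least $h$ of them lie outside $T$.

For each such $d$, the vector $H_d^\top\beta_d$ is uniform in $\mathbb F^s$ and independent of the restriction of $H_d^\top$ to $A$. Since $\dim A\le t\ell$, the inclusion in (1) holds with probability at most $q^{t\ell-s}$. These events are independent for different $d$. Hence $(T,b)$ is bad with probability at most $q^{-h(s-t\ell)}$.

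There are at most $N^tq^{tL}$ pairs $(T,b)$. By the choice of $s$, the probability that some pair is bad is at most $1/q$. Fix matrices with no bad pair.

**Privacy.** Fix $T$, and inputs $x,x'$ with $x_T=x'_T$ and $f(x)=f(x')$. Choose $b^1,\dots,b^e\in B$ whose images form a basis of $(B+A^k)/A^k$. Put
$$Y=(\langle b,u\rangle)_{b\in A^k},\qquad Z=(\langle b^j,u\rangle)_{j\le e}.$$
The messages that $T$ receives in step 3 equal $\Phi(x,Y,Z)$ for a fixed function $\Phi$.

In the dealer protocol, $T$ knows $Y$, and $Z$ is uniform and independent of $Y$. Privacy of that protocol therefore says that, for every possible value $y$ of $Y$ and uniform $Z$, the variables $\Phi(x,y,Z)$ and $\Phi(x',y,Z)$ have the same distribution.

In the new protocol, the distribution of $K$ does not depend on the input, and $K$ determines $Y$. Since no pair is bad, the forms in $Z$ are linearly independent modulo the forms in $K$. So $Z$ is uniform and independent of $K$. It follows that $(K,\Phi(x,Y,Z))$ and $(K,\Phi(x',Y,Z))$ have the same distribution. ∎

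## 4. Proof of Theorem 2

Work over $\mathbb F_2$. The dealer chooses $u=(\sigma_1,\dots,\sigma_{n-1})$ and sets $\sigma_0=\sigma_n=0$. Party $P_i$ receives $\sigma_{i-1}+\sigma_i$. Starting from $g_0=0$, party $P_i$ computes
$$g_i=g_{i-1}+x_i+(\sigma_{i-1}+\sigma_i)=x_1+\dots+x_i+\sigma_i .$$
For $i<n$ it sends $g_i$ to $P_{i+1}$. Party $P_n$ announces $g_n=\mathrm{XOR}(x)$.

The vector $(g_1,\dots,g_{n-1})$ is uniform on every input. The view of $P_i$ is determined by $x_i$, this vector and the output. So the protocol is private against every coalition. The messages $P_i$ receives from other parties depend only on $x$ and $\sigma_{i-1}$. This is therefore a dealer protocol with parameters $(1,1,1)$.

Apply Lemma 9 with $G$ the all-ones row of length $t+h$. For every $1\le h\le n-t$,
$$R_t(\mathrm{XOR}_n)\le(t+h)\left(t+\left\lceil\frac{t+t\log n+1}{h}\right\rceil\right).\tag{2}$$
If $t\le n/2$, taking $h=t$ gives the bound $2t(t+\log n+3)$.

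If $t>n/2$, use the classical protocol. Each pair of parties shares one random bit, and each party announces its input plus all its shared bits. Given a coalition's bits, the masks of the other parties are uniform subject to their sum. So the protocol is private, and it uses $\binom n2\le2t^2$ coins. ∎

**Remark.** Take $h=\lceil\sqrt{t\log n}\,\rceil$ in (2). The bound becomes $(1+o(1))\,t\log n$ when $t=o(\log n)$. It becomes $(1+o(1))\,t^2$ when $\log n=o(t)$ and $t\le n/2$. In both regimes it is within a factor $2+o(1)$ of Theorem 1 as $t\to\infty$.

## 5. Proof of Theorem 3

We build a dealer protocol in which the work is spread evenly. It combines two known tools: multiplication using a code and its dual [CDM, CCGHV], and opening masked products to a designated party, the "king" [DN].

### 5.1 The codes

**Lemma 10.** There are a power of two $q\ge2^{17}$ with $\log q=O(\kappa)$, an integer $w$ with $2t<w\le\min\{N,3t\}$, and a linear code $C\subseteq\mathbb F_q^{w+1}$ such that both $C$ and $C^\perp$ have minimum distance at least $t+2$.

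*Proof.* A Reed–Solomon code of length $2t+2$ and dimension $t+1$ works with $\log q=O(\log t)$. If $t<6/\varepsilon$, this is also $O(1/\varepsilon)$. It remains to achieve $\log q=O(1/\varepsilon)$ when $t\ge6/\varepsilon$.

Put $g=\lfloor(\varepsilon t-1)/2\rfloor\ge\varepsilon t/4$ and $w=2t+1+2g\le(2+\varepsilon)t$. Let $\log q=\lfloor16/\varepsilon\rfloor+1$. Choose $C$ uniformly among subspaces of dimension $(w+1)/2=t+1+g$. Then $C^\perp$ is uniform too.

A given nonzero vector lies in $C$ with probability at most $q^{-(t+1+g)}$. At most $2^{w+1}q^{t+1}$ vectors have weight at most $t+1$. So the probability that $C$ or $C^\perp$ fails is at most
$$2^{w+2}q^{-g}\le2^{4t}q^{-\varepsilon t/4}<1.\qquad∎$$

For Lemma 9 we take $D=2t$, $h=\lceil t/2\rceil$ and $k=\lceil t/4\rceil$. A matrix $G$ is unsuitable only if $vG$ has at least $\lfloor t/2\rfloor+1$ zeros for some $v\ne0$. For uniform $G$ this has probability at most
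$$q^k\,4^t\,q^{-\lfloor t/2\rfloor-1}\le4^tq^{-t/8}<1.$$
So a suitable $G$ exists.

Index the coordinates of $C$ by $0,\dots,w$. By the distance bounds, any $t+1$ coordinates of a uniform word of $C$, or of $C^\perp$, are independent and uniform. Fix $e\in C$ and $e'\in C^\perp$ with $e_0=e'_0=1$. In characteristic two,
$$\sum_{j=1}^wa_jb_j=a_0b_0\qquad(a\in C,\ b\in C^\perp).\tag{3}$$

### 5.2 The dealer protocol

Take a NAND circuit for $f$ with $m=O(\mathrm{size}(f))$ nodes, ordered topologically, whose last node is the output gate. Let $\mathrm{val}(v)\in\{0,1\}$ be the value of node $v$ on input $x$. Put $\mu=1+m/N$.

Arrange distinct parties in an array with $w$ columns and $\lfloor N/w\rfloor\ge N/(2w)$ rows. Distribute the nodes evenly among the rows, so each row gets at most $m'=O(t\mu)$ nodes. *Member $j$ of $v$* is the party in column $j$ of the row of $v$.

Each node also has a *king*. The king of input $x_i$ is $P_i$. The kings of gates are spread evenly over all $N$ parties. Thus each party is king of $O(\mu)$ nodes.

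A *token* is a uniform element of the linear space
$$\Big\{(\alpha,\beta,\gamma)\in C\times C^\perp\times\mathbb F^w:\ \alpha_0=\beta_0=\sum_{j=1}^w\gamma_j\Big\}.$$
Write $\theta$ for this common value. The dealer prepares an independent token for each node and gives $(\alpha_j,\beta_j,\gamma_j)$ to member $j$.

The parties process the nodes in order. For each non-output node $v$ they create words $a^v\in C$ and $b^v\in C^\perp$ with $a_0^v=b^v_0=\mathrm{val}(v)$, of which member $j$ holds $a_j^v$ and $b_j^v$.

1. If $v$ is a gate with inputs $v',v''$, member $j$ of $v$ receives $a_j^{v'}$ and $b_j^{v''}$ from their holders in column $j$. It sets $p_j=a_j^{v'}b_j^{v''}$. If $v$ is an input, it sets $p_j=0$.
2. Member $j$ sends $y_j=p_j+\gamma_j$ to the king.
3. The king computes $z=1+\sum_jy_j$ for a gate, or $z=x_i+\sum_jy_j$ for input $x_i$. It sends $z$ to the members. By (3), $z=\mathrm{val}(v)+\theta$.
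4. The members compute their coordinates of $a^v=ze+\alpha$ and $b^v=ze'+\beta$.

At the output gate, member $j$ instead sends $y_j=p_j+\gamma_j+\alpha_je'_j$. By (3), the added terms sum to $\theta$. So the king obtains $z=f(x)$ and announces it.

### 5.3 Privacy

Fix $T$ with $|T|\le t$. Let $J$ be the set of columns containing a party of $T$, so $|J|\le t<w$.

The *record* of a node consists of $\alpha_J,\beta_J,\gamma_J,z$ and the vector $y$. We omit $y$ when the node is the input of a party outside $T$. The records and $x_T$ determine the view of $T$. Also, $p_J$ at each node is determined by earlier records.

In a token, the entries of $(\theta,\alpha_J,\beta_J,\gamma_J)$ are independent and uniform. Given $\alpha,\beta,\gamma_J$, the other entries of $\gamma$ are uniform subject to $\sum_j\gamma_j=\theta$. Hence, conditioned on all earlier tokens, the record of a node has the following distribution.

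- At a non-output node, $(\alpha_J,\beta_J,\gamma_J,z)$ is uniform. At the output gate, $(\alpha_J,\beta_J,\gamma_J)$ is uniform and $z=f(x)$.
- If $y$ is recorded, then $y_J$ is determined by $p_J,\alpha_J,\gamma_J$. Its other entries are uniform subject to $\sum_jy_j=z+1$ at a gate, or $\sum_jy_j=z+x_i$ at the input of a party $P_i$ in $T$.

This distribution depends only on earlier records, $x_T$ and $f(x)$. By induction, the joint distribution of all records depends only on $x_T$ and $f(x)$. So the protocol is $t$-private.

### 5.4 Parameters

Let each of $u_1,\dots,u_k$ consist of $\lceil m'/k\rceil$ tokens for every row, written in a basis of the token space. Unused tokens are independent of everything else and do not affect privacy. Each party receives the same linear forms of each $u_c$, so we may take
$$\ell=3\lceil m'/k\rceil=O(\mu).$$

Each of $z$, $a_j^v$ and $b_j^v$ is a function of $x$ and one fixed linear form in $u$. For example,
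$$a_j^v=\mathrm{val}(v)\,e_j+(\theta e_j+\alpha_j).$$
So each $y_j$ is a function of $x$ and at most three fixed linear forms. Apart from the output, a party receives at most $3m'$ field elements as a member and $O(w\mu)$ as a king. Hence $L=O(t\mu)$.

In Lemma 9 we therefore have $s=O(t\mu+\log_qN)$, and
$$R_t(f;N)\le2ts\log q=O(\kappa t^2\mu+t\log N).\qquad∎$$

## 6. Proof of Theorem 4

Kushilevitz, Ostrovsky and Rosén [KOR] related randomness to circuit size for 1-private protocols without helpers. Here the circuit bound must be independent of the number of parties.

Fix a 2-private protocol for $f$ with at most $r$ coins. Consider real functions on the finite set of all its executions, over all inputs. Call such a function *local* if it depends only on one party's view. Let $V$ be the real span of the local functions.

**Step 1: $\dim V\le d:=2n^22^r$.** Write $g\in V$ as $\sum_ig_i$, where $g_i$ depends on the view of $P_i$. Let $\mathbb E_x$ denote expectation over the coins on input $x$.

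Fix $y\in\{0,1\}$. For $x\in f^{-1}(y)$, 2-privacy implies that $\mathbb E_x[g_ig_j]$ depends only on the inputs, if any, of $P_i$ and $P_j$. So $x\mapsto\mathbb E_x[g^2]$ agrees on $f^{-1}(y)$ with a multilinear polynomial of degree at most two.

These polynomials form a space of dimension at most $n^2$. Hence there is a set $X_y\subseteq f^{-1}(y)$ of at most $n^2$ inputs such that any of them vanishing on $X_y$ vanishes on $f^{-1}(y)$.

At most $d$ executions have their input in $X_0\cup X_1$. If $g$ vanishes on these executions, then $\mathbb E_x[g^2]=0$ for every $x$, so $g=0$. This proves $\dim V\le d$.

**Step 2: building a circuit.** Vectors with entries in $\{0,1\}$ that are independent over $\mathbb F_2$ are independent over $\mathbb R$, since an odd determinant is nonzero. So the Boolean local functions span a space of dimension at most $d$ over $\mathbb F_2$.

Fix all coins to zero and encode the finitely many possible messages by strings of one length. Simulate the protocol by a circuit over $\{\oplus,\wedge,1\}$. In this circuit, each message is computed by its own subcircuit from the sender's input and previously received messages. Every wire then carries the restriction of a Boolean local function. So the wires, as functions of $x$, span a space of dimension at most $d$ over $\mathbb F_2$.

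Go through the wires in topological order, keeping each one that is outside the span of the earlier wires. At most $d$ wires are kept. Each is the constant 1, an input, or the AND of two XORs of earlier kept wires. The output is an XOR of kept wires. Therefore
$$\mathrm{size}(f)=O(d^2)=O(n^44^r).$$

Theorem 1 with $t=2$ gives $n\le4\cdot2^r$. So $\mathrm{size}(f)=O(2^{6r})$, which is the claimed lower bound. For $t\ge2$, every $t$-private protocol is 2-private. The matching upper bound for fixed $t$ is Theorem 3 with $N=\max\{\mathrm{size}(f),3t\}$. ∎

## 7. Scope and remaining questions

The results concern perfect privacy against semi-honest parties and the worst-case number of coins. The lower bounds make no claim about the expected number of coins.

As in [KM], the public matrices are obtained by the probabilistic method. They are fixed once and are part of the protocol's description. Increasing $s$ by $\lceil\eta/h\rceil$ makes a random choice of the $H_d$ fail with probability at most $2^{-\eta}$.

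We leave open a deterministic polynomial-time construction, the exact leading constants, and whether the factor $\kappa$ in Theorem 3 is needed as $t$ approaches $N/2$.
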